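\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\rx}{\mathbb{R}[x]}

\begin{document}

\title{Nonnegative Factors of Sums of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hilbert wrote a nonnegative ternary form as a sum of squares of rational functions by finding a nonnegative multiplier of smaller degree and iterating. We show that in any number of variables one such step is enough, and that the degree need not drop. If a nonnegative form $p$ of degree $2d$ in $n$ variables divides a sum of squares of forms of degree $e$, and no factor of $p$ divides all of these forms, then $p$ has a sum of squares multiplier of degree $O(nde)$. It also has one of degree $O(de^3\log 2e)$, independently of $n$. We then show that divisibility can be weakened to an inequality on the complex zeroes of $p$. As a result, the degree needed in Hilbert's 17th problem for an irreducible form agrees, up to a factor polynomial in $n$ and $d$, with the least degree of a real rational map that keeps its complex zeroes away from real projective space. As an application we obtain a degree bound quadratic in $n$ for forms that satisfy a gradient inequality and may have real zeroes. The proofs rest on a signature count and on Skoda's division theorem.
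\end{abstract}

\maketitle

\section{Introduction}

Let $\rx=\RR[x_1,\dots,x_n]$ and let $\rx_k$ be the space of forms of degree $k$. We write $P_{n,2d}$ for the cone of nonnegative forms of degree $2d$ and $\Sigma_{n,2d}$ for the cone of sums of squares. By Artin's solution of Hilbert's 17th problem \cite{Artin}, the number
$$\mu(p)=\min\{k \mid pq\in\Sigma_{n,2d+2k}\ \text{ for some nonzero } q\in\Sigma_{n,2k}\}$$
is finite for every $p\in P_{n,2d}$. Estimating it is the quantitative form of the problem. Lombardi, Perrucci and Roy bound $\mu(p)$ by a tower of five exponentials \cite{LPR}, while Blekherman, Gouveia and Pfeiffer construct quartics for which it grows linearly in $n$ \cite{BGP}. If $p$ is strictly positive and $\varepsilon$ is the ratio of its minimum to its maximum on the sphere, then Reznick's theorem gives $\mu(p)=O(nd^2/\varepsilon)$ \cite{Rez}.

Much more is known for ternary forms, thanks to Hilbert's method \cite{Hilbert}, which Blekherman recast in terms of Gorenstein ideals \cite{Ble}. A nonzero functional $\ell$ on $\rx_{2e}$ defines the Gorenstein ideal whose forms of degree $j\le 2e$ are those $f$ with $\ell(f\cdot\rx_{2e-j})=0$. The ideal is called \textit{positive}, with socle of degree $2e$, if $\ell$ is nonnegative on squares.

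\begin{theorem}[\cite{Hilbert}, \cite{Ble}]\label{THM Prev}
Let $n=3$ and $d\geq 2$. No positive Gorenstein ideal with socle of degree $4d-4$ contains a strictly positive form of degree $2d$. Consequently, for each $p\in P_{3,2d}$ there is a nonzero $q\in P_{3,2d-4}$ such that $pq$ is a sum of squares.
\end{theorem}

The multiplier $q$ here is only nonnegative. To reach a sum of squares one applies the theorem again to $q$, and the process stops because the degree goes down. The improvements of Hilbert's bound by Blekherman, Sinn, Smith and Velasco \cite{BSSV} also proceed by transferring the problem to a simpler multiplier. Sharp bounds are known on curves \cite{BSV} and for quaternary quartics \cite{CP}. In general, however, positive Gorenstein ideals only produce a nonnegative multiplier, which may be more complicated than $p$ itself.

We show that this is no obstacle: a single nonnegative multiplier, of any degree, yields a sum of squares multiplier at polynomial cost. The tool is Theorem \ref{THM Master}, which compares a positive subspace and an isotropic subspace of one quadratic form. Combined with Skoda's theorem, it determines $\mu(p)$ up to a polynomial factor from the complex zeroes of $p$. We do not decide whether $\mu(p)$ is bounded by a polynomial in $n$ and $d$ for all $p$. Section \ref{SEC Discussion} states the geometric question to which we reduce that problem.

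\section{Results}

Throughout, $p\in P_{n,2d}$ is nonzero, $d\ge1$, and factors are taken over $\RR$. A tuple of forms is \textit{prime to $p$} if no irreducible factor of $p$ divides all of its entries. A \textit{relation of degree $e$} for $p$ is a tuple $a_1,\dots,a_m\in\rx_e$, prime to $p$, such that
$$a_1^2+\dots+a_m^2=pq \quad\text{for some form } q.$$
Necessarily $e\geq d$ and $q$ is nonnegative. The condition of being prime to $p$ excludes the identity $p^2=p\cdot p$, which says nothing about $p$.

\begin{theorem}\label{THM Main}
Suppose that $p\in P_{n,2d}$ has a relation of degree $e$. Then
$$\mu(p)\le n(2d+1)(e+2d) \qquad\text{and}\qquad \mu(p)\le C\,d\,e^3\log(2e),$$
where $C$ is an absolute constant.
\end{theorem}

Neither bound depends on the number of squares or on the coefficients, and the second does not depend on the number of variables. The first consequence is that a statement like the first half of Theorem \ref{THM Prev} suffices for Hilbert's 17th problem in any dimension, and it is needed only for the form at hand.

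\begin{cor}\label{COR Gorenstein}
Let $p\in P_{n,2d}$ and $e\ge d$. If no positive Gorenstein ideal with socle of degree $2e$ contains $p$, then both bounds of Theorem \ref{THM Main} hold.
\end{cor}

Certificates for two forms multiply to a certificate for their product. Theorem \ref{THM Main} lets us go in the other direction.

\begin{cor}\label{COR Factor}
Let $f\in P_{n,2l}$ be nonzero and let $p\in P_{n,2d}$ be an irreducible factor of $f$ of odd multiplicity. Then $p$ has a relation of degree at most $\mu(f)+l$. In particular,
$$\mu(p)\le n(2d+1)\bigl(\mu(f)+l+2d\bigr).$$
\end{cor}

It is shown in \cite{Ble} that the square of a strictly positive ternary form is interior to the cone of sums of squares. This gives a semidefinite test for strict positivity, and Blekherman asked when the test can fail in more variables. We find that it is never stronger than a search for multipliers of bounded degree.

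\begin{cor}\label{COR Square}
If $p\in P_{n,2d}$ and $p^2$ lies in the interior of $\Sigma_{n,4d}$, then $\mu(p)\le 8Cd^4\log(4d)$. In sufficiently many variables there are strictly positive quartics whose squares lie on the boundary of $\Sigma_{n,8}$.
\end{cor}

\subsection{Complex zeroes and the degree of multipliers}
For nonzero $w\in\CC^m$ put
$$r(w)=\frac{|w_1^2+\dots+w_m^2|}{|w_1|^2+\dots+|w_m|^2}.$$
After multiplying $w$ by a scalar of modulus one we may assume that $\sum w_i^2\ge0$, and then
\begin{equation}\label{EQN r}
r(w)=1-2|\operatorname{Im}w|^2/|w|^2 .
\end{equation}
Thus $1-r(w)$ measures how far the point $[w]\in\mathbb{CP}^{m-1}$ is from $\mathbb{RP}^{m-1}$. A relation sends the complex zeroes of $p$ as far from the real points as possible. It turns out that any definite distance will do.

\begin{theorem}\label{THM Zeroes}
Let $p\in P_{n,2d}$ be squarefree, let $F_1,\dots,F_m\in\rx_e$ be prime to $p$, and let $0<\delta\le1$. Suppose that
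\begin{equation}\label{EQN Sep}
\Bigl|\sum F_i(z)^2\Bigr|\le(1-\delta)\sum|F_i(z)|^2\qquad\text{for all } z\in\CC^n \text{ with } p(z)=0 .
\end{equation}
Then $p$ has a relation of degree at most $4ne/\delta+2d$, and
$$\mu(p)\le 4n(2d+1)(ne/\delta+d).$$
\end{theorem}

The hypothesis involves no identity between polynomials, and the forms $F_i$ may have common zeroes. Let $\kappa(p)$ be the least $e$ for which some tuple prime to $p$ satisfies \eqref{EQN Sep} with $\delta=1/2$. For irreducible forms the criterion is also necessary.

\begin{cor}\label{COR Equivalence}
Every irreducible $p\in P_{n,2d}$ satisfies
$$\kappa(p)-d\ \le\ \mu(p)\ \le\ 4n(2d+1)\bigl(2n\,\kappa(p)+d\bigr).$$
\end{cor}

Taking for $F$ the forms $x_i\,\partial p/\partial x_j$ we obtain an explicit bound.

\begin{cor}\label{COR Gradient}
Let $p\in P_{n,2d}$ be squarefree and let $0<\delta\le 1$. Suppose that on the unit sphere of $\RR^n$ we have $p\le1$ and $|\nabla p|^2\ge\delta p$, where $\nabla$ is the gradient in $\RR^n$. Then
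$$\mu(p)\le C(d)\,n^2\delta^{-3},$$
where $C(d)$ depends only on $d$.
\end{cor}

By Euler's identity, a form with minimum $\varepsilon>0$ on the sphere satisfies the gradient inequality with $\delta=\varepsilon$. In that case Reznick's bound is better. The point of Corollary \ref{COR Gradient} is that it stays polynomial in $n$ when $p$ has real zeroes, which need not be isolated.

\section{Master Theorem}

The idea is to follow the intermediate value theorem. A functional that certifies $\mu(p)>k$ behaves like a point $x$ with $p(x)<0$. If $p(v)>0$, then the line $x+sv$ should meet $\{p=0\}$ in real points, and a relation forbids this. We count the real points by a signature, in the manner of Hermite and Sylvester. Signature counts on finite sets of points underlie \cite{Ble}, \cite{BGP} and \cite{BSV}. Our two steps are graded versions of classical facts about quadratic forms: the computation of a Scharlau transfer, and the fact that $\langle1\rangle$ is torsion in the Witt ring of a nonreal field \cite{Lam}.

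We start with the standard separation argument.

\begin{lemma}\label{LEMMA Dual}
If $\mu(p)>k$, then there is a functional $\ell$ on $\rx_{2k+2d}$ such that $\ell(f^2)>0$ for all nonzero $f\in\rx_{k+d}$ and $\ell(pg^2)<0$ for all nonzero $g\in\rx_k$.
\end{lemma}

\begin{proof}
Consider the forms $\sigma-pq$, where $\sigma\in\Sigma_{n,2k+2d}$ and $q\in\Sigma_{n,2k}$ are given by positive semidefinite Gram matrices whose traces add up to $1$. They make up a compact convex set, which misses $0$ because $\mu(p)>k$. Take $\ell$ positive on this set.
\end{proof}

Fix a relation $a=(a_1,\dots,a_m)$ of degree $e$ for $p$.

\begin{lemma}\label{LEMMA Direction}
There is $v\in\RR^n$ such that $p(v)=1$ and the form $u=\sum a_i(v)a_i$ is coprime to $p$.
\end{lemma}

\begin{proof}
Let $L\subset\RR^m$ be the span of the vectors $a(v)$ with $v\in\RR^n$. If $w\perp L$, then $\sum w_ia_i=0$. So an irreducible factor of $p$ that divided $\sum a_i(v)a_i$ for all $v$ would divide $\sum w_ia_i$ for all $w\in\RR^m$, which is impossible. Hence each factor excludes only a proper algebraic set of vectors $v$. Choose $v$ outside these sets with $p(v)>0$, and rescale it.
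\end{proof}

Let $\gamma_1,\dots,\gamma_m$ be real symmetric $N\times N$ matrices with $\gamma_i^2=I$ and $\gamma_i\gamma_j=-\gamma_j\gamma_i$ for $i\ne j$. For instance, with $N=2^m$ we can take
$$\gamma_i=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)^{\otimes(i-1)}\otimes\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\otimes I_2^{\otimes(m-i)}.$$
Introduce a new variable $s$ of degree one and write
$$P=p(x+sv)=s^{2d}+p_1s^{2d-1}+\dots+p_{2d},\qquad c=\sum_{i=1}^m a_i(x+sv)\gamma_i=\sum_{j=0}^e c_js^{e-j}.$$
Here $p_j\in\rx_j$ and $p_{2d}=p$, and $c_j$ is a symmetric matrix with entries in $\rx_j$. Since $c_0=\sum a_i(v)\gamma_i$, we have
\begin{equation}\label{EQN Clifford}
c^2\equiv0 \pmod P,\qquad cc_0+c_0c=2u(x+sv)I,\qquad c_0^2=|a(v)|^2I\ne0 .
\end{equation}
Call a graded subspace $T\subset\rx^N$ \textit{admissible} if it is stable under multiplication by $x_1$, by $p_1,\dots,p_{2d}$ and by $c_0,\dots,c_e$.

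\begin{theorem}\label{THM Master}
Suppose that $\mu(p)>k\ge e$. Then every admissible $T$ satisfies
$$\dim T_{k+2d-1}\ \ge\ \Bigl(1+\frac1{2d}\Bigr)\dim T_{k-e}.$$
\end{theorem}

\begin{proof}
Let $t_j=\dim T_j$. This sequence is nondecreasing, because $x_1T\subset T$. Put $D=k+d$ and $K=k+2d-1$, and take $\ell$ from Lemma \ref{LEMMA Dual}.

The graded ring $A=\RR[x,s]/(P)$ is free over $\rx$ with basis $1,s,\dots,s^{2d-1}$. Let $\tau:A\to\rx$ extract the coefficient of $s^{2d-1}$. The graded subspace
$$M=T\oplus sT\oplus\dots\oplus s^{2d-1}T\subset A^N$$
is stable under $s$, and therefore under $c$. On $M_K$ define the symmetric bilinear form
$$\beta(f,g)=\ell\bigl(\tau(s\,f\cdot g)\bigr),$$
where $f\cdot g$ is the dot product. This makes sense because $\tau(s\,f\cdot g)$ has degree $2K+1-(2d-1)=2D$.

\smallskip
\noindent\textit{An isotropic subspace.} Since $c$ is symmetric and $c^2=0$ on $A^N$, the form $\beta$ vanishes on $cM_{K-e}$. Let $Z$ be the kernel of $c$ on $M_{K-e}$. If $f$ and $c_0f$ both lie in $Z$, then $u(x+sv)f=0$ by \eqref{EQN Clifford}. The substitution $x\mapsto x+sv$ is an automorphism of $\RR[x,s]$, so $u(x+sv)$ is coprime to $P$, and hence $f=0$. As $c_0$ is an automorphism of $M_{K-e}$, it follows that $2\dim Z\le\dim M_{K-e}$. Therefore
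\begin{equation}\label{EQN Iso}
\dim cM_{K-e}\ \ge\ \tfrac12\dim M_{K-e}\ \ge\ d\,t_{k-e}.
\end{equation}

\smallskip
\noindent\textit{A positive subspace.} For $f\in T_{K-i}$ and $g\in T_{K-j}$ we have
\begin{equation}\label{EQN Triangular}
\beta(s^if,s^jg)=\begin{cases}0&\text{if } i+j<2d-2,\\ \ell(f\cdot g)&\text{if } i+j=2d-2.\end{cases}
\end{equation}
In particular $\beta$ is positive definite on $s^{d-1}T_D$. Let $\widetilde P=(P-p)/s$. This is monic of degree $2d-1$ in $s$, and $s\widetilde P=-p$ in $A$. Hence $\widetilde PT_k\subset M_K$ is orthogonal to all elements of $M_K$ of degree at most $2d-2$ in $s$, and
$$\beta(\widetilde Pf,\widetilde Pg)=-\ell(p\,f\cdot g)\qquad\text{for } f,g\in T_k .$$
So $\beta$ is positive definite on $W=s^{d-1}T_D\oplus\widetilde PT_k$. Now consider the subspaces
$$L_-=\bigoplus_{j=1}^{d-1}s^{d-1-j}x_1^{2j}\,T_{D-j},\qquad L_+=\bigoplus_{j=1}^{d-1}s^{d-1+j}\,T_{D-j}$$
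of $M_K$. By \eqref{EQN Triangular}, $L_-$ is isotropic and orthogonal to $W$. Also by \eqref{EQN Triangular}, the matrix $E$ of the pairing between $L_-$ and $L_+$ is block triangular. Its diagonal blocks are the forms $\ell(x_1^jf\cdot x_1^jg)$ on $T_{D-j}$, which are positive definite, so $E$ is invertible. On $L_-\oplus W\oplus L_+$ the form $\beta$ has the matrix
$$\begin{pmatrix}0&0&E\\0&\beta|_W&*\\E^T&*&*\end{pmatrix}.$$
It is therefore the orthogonal sum of $\beta|_W$ and $\dim L_-$ hyperbolic planes. Thus $M_K$ contains a positive definite subspace of dimension
\begin{equation}\label{EQN Pos}
t_D+t_{D-1}+\dots+t_{D-d}\ \ge\ (d+1)\,t_{k-e}.
\end{equation}

\smallskip
An isotropic subspace meets a positive definite one only in $0$. Adding \eqref{EQN Iso} and \eqref{EQN Pos} gives $(2d+1)t_{k-e}\le\dim M_K\le 2d\,t_K$, as required.
\end{proof}

\section{Proofs of Degree Bounds}

Theorem \ref{THM Master} forces an admissible subspace to grow exponentially up to degree $\mu(p)$. The two bounds come from two admissible subspaces of polynomial growth.

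\begin{proof}[Proof of Theorem \ref{THM Main}]
Put $h=e+2d-1$, so that $e\le h\le3e$.

First take $T=\rx^N$ and $k=e+(n-1)(2d+1)h$. Then
$$\frac{\dim T_{k+2d-1}}{\dim T_{k-e}}=\prod_{j=k-e+1}^{k-e+h}\Bigl(1+\frac{n-1}{j}\Bigr)\le\exp\Bigl(\frac{(n-1)h}{k-e+1}\Bigr)\le\exp\Bigl(\frac1{2d+1}\Bigr)<1+\frac1{2d}.$$
By Theorem \ref{THM Master} we have $\mu(p)\le k\le n(2d+1)(e+2d)$.

For the second bound, note that each $c_i$ is a linear combination of $\gamma_1,\dots,\gamma_m$ with coefficients in $\rx_i$. Hence $c_ic_j+c_jc_i=2g_{ij}I$ for some $g_{ij}\in\rx_{i+j}$. Let $B\subset\rx$ be the algebra generated by $x_1$, the $p_i$ and the $g_{ij}$. The number of these generators is at most $1+2d+\binom{e+2}2\le6e^2$. Fix a nonzero $w\in\RR^N$ and let $T$ be the $B$-module generated by the $2^{e+1}$ vectors
$$c_{i_1}\cdots c_{i_l}w,\qquad l\geq 0,\quad 0\le i_1<\dots<i_l\le e.$$
The anticommutation relations show that $T$ is admissible, and
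$$1\le\dim T_j\le2^{e+1}(j+1)^{6e^2}\qquad\text{for all } j\ge0 .$$
Suppose that $\mu(p)>Jh$ for a positive integer $J$. Applying Theorem \ref{THM Master} with $k=e+ih$ for $i=0,\dots,J-1$, we get $\dim T_{Jh}\ge(1+\frac1{2d})^J\ge\exp(\frac{J}{3d})$. Therefore
$$J\le3d\bigl((e+1)\log2+6e^2\log(3eJ+1)\bigr).$$
Since $d\le e$, this forces $J=O(de^2\log2e)$, and so $\mu(p)=O(de^3\log 2e)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR Gorenstein}]
By hypothesis, no nonzero functional that is nonnegative on $\Sigma_{n,2e}$ vanishes on the subspace $p\cdot\rx_{2e-2d}$. So this subspace meets the interior of $\Sigma_{n,2e}$. A form in the interior has a positive definite Gram matrix, and is thus the sum of the squares of a basis of $\rx_e$. We have $n\geq 2$ unless $p$ is itself a square, so this basis is prime to $p$. It is a relation of degree $e$, and Theorem \ref{THM Main} applies.
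\end{proof}

\begin{proof}[Proof of Corollary \ref{COR Factor}]
Write $fq=\sigma$ with nonzero sums of squares $q$ and $\sigma$, where $\deg q=2\mu(f)$. One of $q$ and $\sigma$ contains $p$ with odd multiplicity. Write that one as $\sum b_i^2$ and let $p^j$ be the highest power of $p$ that divides every $b_i$. The forms $b_i/p^j$ are prime to $p$. The sum of their squares still contains $p$ with odd multiplicity, so they form a relation. Its degree is at most $\mu(f)+l$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR Square}]
If $p^2$ is interior, then no nonzero functional that is nonnegative on squares vanishes on $p^2$. The first statement follows from Corollary \ref{COR Gorenstein} with $e=2d$.

By \cite{BGP}, for every $k$ and all sufficiently large $n$ there is $p\in P_{n,4}$ with $\mu(p)>k$. The strict inequalities of Lemma \ref{LEMMA Dual} persist under small changes of $p$, and they imply $\mu(p)>k$. So we may take $p$ strictly positive. If $k$ exceeds the bound in the first statement, then $p^2$ is not interior.
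\end{proof}

\section{Division on the Complex Zero Set}

We now prepare the passage from the inequality \eqref{EQN Sep} to an identity. For Hermitian polynomials, a pointwise inequality was shown to characterize quotients of squared norms by Varolin \cite{Var}. Our analytic input is the following theorem of Skoda. It is proved in \cite{Sko1} for domains in $\CC^l$, and the version on manifolds is in \cite{Sko2}.

\begin{theorem}[Skoda]\label{THM Skoda}
Let $\Omega$ be a Stein manifold with a locally biholomorphic map to $\CC^l$, equipped with the pullback of Lebesgue measure. Let $\varphi$ be plurisubharmonic on $\Omega$, and let $g=(g_1,\dots,g_t)$ be holomorphic and not identically zero on any component. Let $\alpha>1$ and $\nu=\min(l,t-1)\geq 1$. If $f$ is holomorphic and the right side below is finite, then $f=\sum g_ih_i$ with holomorphic $h_i$ such that
$$\int_\Omega\frac{\sum|h_i|^2}{|g|^{2\alpha\nu}}e^{-\varphi}\ \le\ \frac{\alpha}{\alpha-1}\int_\Omega\frac{|f|^2}{|g|^{2\alpha\nu+2}}e^{-\varphi}.$$
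\end{theorem}

Let $p$, $F$ and $\delta$ be as in Theorem \ref{THM Zeroes}. The hypotheses force $n,m\ge2$. After a real linear change of coordinates, $p$ is monic in $x_n$. Since $p$ is squarefree, it is coprime to $p'=\partial p/\partial x_n$. Write $z=(z',z_n)$, let $\Delta(z')$ be the discriminant of $p$ with respect to $x_n$, and put
$$\Omega=\{z\in\CC^n\mid p(z)=0,\ \Delta(z')\ne0\}.$$
This is a smooth affine variety, dense in the zero set of $p$, and $z\mapsto z'$ is locally biholomorphic on it. It is stable under conjugation and under multiplication by nonzero scalars. Since $F$ is real and prime to $p$, it does not vanish identically on any component of $\Omega$.

Let $g=(F_iF_j)_{1\le i,j\le m}$ and $Q=\sum F_i^2$. Then $|g|=\sum|F_i|^2$, and \eqref{EQN Sep} says that $|Q|\le(1-\delta)|g|$ on $\Omega$. Set
$$\alpha=\lfloor1/\delta\rfloor+1,\qquad\nu=\min(n-1,m^2-1),\qquad k=2\alpha\nu e,\qquad\|h\|^2=\int_\Omega\frac{|h|^2}{|g|^{2\alpha\nu}}\,\exp(-|z'|^2).$$
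Let $\mathcal H$ be the real inner product space of holomorphic functions $h$ on $\Omega$ that are homogeneous of degree $k$, satisfy $h(\bar z)=\overline{h(z)}$, and have finite norm. It contains each $F_i^{2\alpha\nu}$.

\begin{lemma}\label{LEMMA Algebraic}
For every $h\in\mathcal H$, the function $p'h$ is the restriction of a real form of degree $k+2d-1$. In particular $\mathcal H$ has finite dimension.
\end{lemma}

\begin{proof}
For $\Delta(z')\ne0$ let $\zeta_1,\dots,\zeta_{2d}$ be the roots of $p(z',\cdot)$, and put
$$R(z',z_n)=\sum_i h(z',\zeta_i)\,\frac{p(z',z_n)}{z_n-\zeta_i}.$$
This is a polynomial in $z_n$ whose coefficients are holomorphic off $\{\Delta=0\}$. Over a compact subset of $\CC^{n-1}$ the roots are bounded, and the weight in $\|h\|$ is bounded below by a positive constant. So the coefficients are locally square integrable, and they extend holomorphically across $\{\Delta=0\}$. The entire function $R$ is homogeneous of degree $k+2d-1$ and commutes with conjugation, so it is a real form. It equals $p'h$ on $\Omega$.
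\end{proof}

\begin{lemma}\label{LEMMA Contraction}
There is a linear map $\Lambda:\mathcal H\to\mathcal H^{m^2}$ of norm less than $1$ such that
$$Qh=\sum_{i,j}F_iF_j\,(\Lambda h)_{ij}\qquad\text{for all } h\in\mathcal H.$$
\end{lemma}

\begin{proof}
Apply Theorem \ref{THM Skoda} to $f=Qh$ with $\varphi=|z'|^2$. We obtain $Qh=\sum F_iF_jh_{ij}$ with
$$\sum\|h_{ij}\|^2\le\theta\|h\|^2,\qquad\text{where }\ \theta=\frac{\alpha}{\alpha-1}(1-\delta)^2 .$$
We have $\theta<1$ because $\alpha>1/\delta$. The norm is invariant under the rotations $z\mapsto\lambda z$ with $|\lambda|=1$, and under conjugation. Replace each $h_{ij}$ by its Fourier component of weight $k$ for the rotations, which is homogeneous of degree $k$ since it is holomorphic. Then average it with $\overline{h_{ij}(\bar z)}$. These steps preserve the equation and do not increase the norm, so there is a solution in $\mathcal H^{m^2}$ with the same bound. Let $\Lambda h$ be the solution of least norm, which depends linearly on $h$.
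\end{proof}

\section{Proofs of Complex Zero Theorems}

\begin{proof}[Proof of Theorem \ref{THM Zeroes}]
Let $b=(b_l)$ be an orthonormal basis of $\mathcal H$, written as a column, and let $y$ be the column with entries $F_iF_jb_l$. Identify $\Lambda$ with its real matrix in the corresponding orthonormal bases. Lemma \ref{LEMMA Contraction} says that $Qb=\Lambda^Ty$. Since $\sum_{i,j}(F_iF_j)^2=Q^2$, we get the following identity of holomorphic functions on $\Omega$:
$$y^T\Lambda\Lambda^Ty=Q^2\,b^Tb=y^Ty .$$
The matrix $I-\Lambda\Lambda^T$ is positive definite. By Lemma \ref{LEMMA Algebraic}, the entries of $p'\,(I-\Lambda\Lambda^T)^{1/2}y$ are restrictions of real forms $a_i$ of degree $k+2e+2d-1$. The form $\sum a_i^2$ vanishes on $\Omega$, so it is divisible by the squarefree form $p$. Modulo $p$, the span of the $a_i$ contains all entries of $p'y$, and hence every $p'F_j^{2\alpha\nu+2}$. Therefore the $a_i$ are prime to $p$, and they form a relation.

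Since $\nu\le n-1$ and $\alpha\le2/\delta$, the degree of this relation is at most $2\alpha ne+2d\le4ne/\delta+2d$. The bound on $\mu(p)$ follows from Theorem \ref{THM Main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR Equivalence}]
Corollary \ref{COR Factor} with $f=p$ gives a relation of degree at most $\mu(p)+d$, and a relation satisfies \eqref{EQN Sep} for every $\delta$. This is the lower bound. The upper bound is Theorem \ref{THM Zeroes} with $\delta=1/2$.
\end{proof}

\subsection{Forms satisfying a gradient inequality}
We show that if a complex zero of such a form is close to being real, then the gradient at that zero is not.

\begin{proof}[Proof of Corollary \ref{COR Gradient}]
In this proof $c$ denotes positive constants that depend only on $d$, as do the implied constants unless we are taking a limit. By polarization, the derivatives of $p$ of order at most three are $O(1)$, as multilinear forms, on the ball of radius $2$ in $\CC^n$. By homogeneity,
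\begin{equation}\label{EQN PL}
|\nabla p(x)|^2\ge c\,\delta\,p(x)\qquad\text{for real } x \text{ with } |x|\ge1/2 .
\end{equation}

Let $F=(x_i\,\partial p/\partial x_j)_{i,j}$. It has degree $2d$, and it is prime to $p$ because $p$ is squarefree. Where $F(z)\ne0$ we have $r(F(z))=r(z)\,r(\nabla p(z))$. By Theorem \ref{THM Zeroes} it is enough to show that one of these two factors is at most $1-c\delta^3$ whenever $p(z)=0$ and $F(z)\ne0$.

Scale $z$ so that $|z|=1$ and $\sum z_i^2\ge0$. Let $\varepsilon>0$ be a small constant, and let $\eta>0$ be small in terms of $\varepsilon$. If $|\operatorname{Im}z|^2\ge\eta\delta^3$, we are done by \eqref{EQN r}. Assume the contrary.

\smallskip
\noindent\textit{A nearby real zero.} The real part of the equation $p(z)=0$ gives $p(\operatorname{Re}z)=O(\eta\delta^3)$. By \eqref{EQN PL} we have $|\nabla\sqrt p|\ge c\sqrt\delta$ where $p>0$ and $|x|\ge1/2$. So the path of steepest descent from $\operatorname{Re}z$ reaches a real zero $y$ after length $O(\sqrt\eta\,\delta)$, and we may assume that $|z-y|\le\varepsilon\delta$.

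Let $H$ be the Hessian of $p$ at $y$, which is positive semidefinite. Applying \eqref{EQN PL} near $y$ along an eigenvector shows that every nonzero eigenvalue of $H$ is at least $c\delta$. Thus the pseudoinverse $H^+$ has norm $O(1/\delta)$. Write $\CC^n=U\oplus W$, where $U$ is the kernel of $H$ and $W$ is its image.

\smallskip
\noindent\textit{A complex manifold of singular points.} For $u\in U$ with $|u|\le2\varepsilon\delta$, consider the map
$$w\mapsto w-H^+\nabla p(y+u+w)$$
on the ball $|w|\le2\varepsilon\delta$ in $W$. Its values are $O(\varepsilon^2\delta)$ and its derivative is $O(\varepsilon)$, so it is a contraction of this ball. Its fixed point $\phi(u)$ is holomorphic in $u$, is real for real $u$, and vanishes to second order at $0$. Put $y(u)=y+u+\phi(u)$ and $f(u)=p(y(u))$. Since $\nabla p(y(u))$ lies in $U$, it equals $\nabla f(u)$.

The function $f$ vanishes to order at least $3$ at $0$. If its order $j$ were finite, then $|\nabla f|^2$ would vanish to order at least $2j-2>j$, contradicting \eqref{EQN PL} on a general real line through $0$ in $U$. Hence $f$ is identically zero. So both $p$ and $\nabla p$ vanish at every point $y(u)$.

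\smallskip
\noindent\textit{The gradient at $z$.} Write $z=y(u)+w$ with $|u|\le\varepsilon\delta$, $w\in W$ and $|w|\le3\varepsilon\delta$. We have $w\ne0$, because $G=\nabla p(z)$ is nonzero. Taylor expansion at $y(u)$ gives
$$0=2p(z)=w^THw+O(\varepsilon\delta|w|^2),\qquad G=Hw+O(\varepsilon\delta|w|).$$
Let $\lambda=\bar w^THw$, so that $\lambda\ge c\delta|w|^2$. It follows that
$$G^TH^+G=O(\varepsilon\lambda),\qquad\bar G^TH^+G=(1+O(\varepsilon))\lambda,\qquad|G|^2=O(\lambda).$$
These estimates are unchanged if $G$ is multiplied by a scalar of modulus one, so we may assume that $\sum G_i^2\ge0$. For small $\varepsilon$ we get
$$2(\operatorname{Im}G)^TH^+(\operatorname{Im}G)=\bar G^TH^+G-\operatorname{Re}\bigl(G^TH^+G\bigr)\ge\lambda/2 .$$
Since $H^+$ has norm $O(1/\delta)$, this gives $|\operatorname{Im}G|^2\ge c\delta|G|^2$. By \eqref{EQN r} we have $r(G)\le1-c\delta$, which completes the proof.
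\end{proof}

\section{Multiplier Discussion}\label{SEC Discussion}

Our results bound $\mu(p)$ in terms of other invariants of the same form. They do not by themselves improve the worst case bound over all of $P_{n,2d}$, because we have no general estimate for $\kappa(p)$. They do identify what such a bound amounts to.

For $n\ge3$ the irreducible strictly positive forms are dense in $P_{n,2d}$, and the condition $\mu(p)\le k$ is closed by Lemma \ref{LEMMA Dual}. By Corollary \ref{COR Equivalence}, Hilbert's 17th problem therefore has a degree bound polynomial in $n$ and $d$ if and only if the following question has a positive answer.

\begin{question}
Let $X\subset\mathbb{CP}^{n-1}$ be the hypersurface defined by an irreducible real form of degree $2d$ with no real zeroes. Is there a real rational map from $X$ to a projective space, given by forms of degree polynomial in $n$ and $d$, whose image lies in $\{r\le1/2\}$?
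\end{question}

By Theorem \ref{THM Zeroes} it would be enough to reach $\{r\le1-\delta\}$ with $1/\delta$ polynomial in $n$ and $d$.

\end{document}
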